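\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Curr}{Curr}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PCurr}{\mathbb{P}\mathrm{Curr}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\dd}{\partial_\infty^{(2)}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
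\newcommand{\E}[1]{\mathcal{E}_{\mathrm{#1}}}
\newcommand{\hE}[1]{\widehat{\mathcal{E}}_{\mathrm{#1}}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Ending currents via loop erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Minsky and Wang that relates the ending currents of a properly discontinuous action of a hyperbolic group to one another and to the Cannon--Thurston map. We also reprove the strong density theorem on which it rests. We work with words in a generating set instead of a geodesic flow. A mass transport identity and the erasure of loops from a walk in a finite graph replace the global transversal, the Anosov closing lemma and the refined partitions of the original argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a Kleinian surface group degenerates, closed geodesics become short relative to their word length, they leave every compact set of the quotient, and points at infinity become identified. Thurston's ending laminations describe all three effects. For general actions of hyperbolic groups, Minsky and Wang \cite{MW} attached a separate invariant to each effect and established how these invariants are related. This paper gives a simpler proof of that result. We begin with their definitions.

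Let $\Gamma$ be an infinite hyperbolic group, possibly with torsion. Fix a finite symmetric generating set $S$, with word metric $d_\Gamma$, word length $\abs{\cdot}$ and stable length $\norm{\cdot}$. Let $(X,d)$ be a proper geodesic Gromov hyperbolic space with base point $o$. Let $\rho:\Gamma\to\Isom(X)$ be discrete with finite kernel, meaning that the action is properly discontinuous. We abbreviate $\rho(g)x$ to $gx$, and put $\ell_\rho(g)=\lim_n d(o,g^no)/n$.

A \emph{geodesic current} is a locally finite Borel measure on the space $\dd\Gamma$ of ordered pairs of distinct boundary points, invariant under $\Gamma$ and under the flip. Currents form a metrizable space $\Curr(\Gamma)$ in the weak-$*$ topology, with projectivization $\PCurr(\Gamma)$. The letter $\gamma$ always denotes an element of infinite order. Its counting current is
\[
\wh\gamma=\frac12\sum_{\langle\gamma\rangle g\in\langle\gamma\rangle\backslash\Gamma}\big(\delta_{g^{-1}(\gamma^+,\gamma^-)}+\delta_{g^{-1}(\gamma^-,\gamma^+)}\big)~.
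\]
The factor $\frac12$, absent from \cite{MW}, is only a normalization.

An \emph{axis} of a loxodromic isometry is any geodesic line joining its fixed points. Let $h(\gamma)$ be the least distance from $o$ to an axis of $\rho(\gamma)$, with $h(\gamma)=+\infty$ if $\rho(\gamma)$ is parabolic, and let
\[
r(\gamma)=\inf_{g\in\Gamma}h(g^{-1}\gamma g)~.
\]
Using one chosen axis, as in \cite{MW}, changes $h$ and $r$ by a uniformly bounded amount and does not affect the sets below. We do not assume that invariant axes exist.

A \emph{weighted multigeodesic} is a finite formal sum $\Upsilon=\sum a_i\gamma_i$ of pairwise non-conjugate elements with $a_i>0$. We extend $\wh\gamma$, $\ell_\rho(\gamma)$ and $\norm{\gamma}$ linearly, and put $r(\Upsilon)=\min_i r(\gamma_i)$.

\medskip\noindent{\bf Distortion currents.}
The set $\hE{bdd}\subset\PCurr(\Gamma)$ consists of the limits of sequences $\wh\gamma_n$ with $\ell_\rho(\gamma_n)$ bounded and $\norm{\gamma_n}\to\infty$. The set $\hE{cont}$ consists of the limits of those with $\ell_\rho(\gamma_n)/\norm{\gamma_n}\to0$.

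\medskip\noindent{\bf Escaping currents.}
The set $\hE{esc}\subset\PCurr(\Gamma)$ consists of the limits of sequences $\wh\gamma_n$ with $r(\gamma_n)\to\infty$, and $\hE{esc,m}$ of the limits of sequences $\wh\Upsilon_n$ with $r(\Upsilon_n)\to\infty$. For any of these four sets, dropping the hat denotes the union of the supports of its members.

The set $\E{esc,h}\subset\dd\Gamma$ consists of the limits of pairs $(\gamma_n^+,\gamma_n^-)$ with $r(\gamma_n)\to\infty$. Mj's \emph{algebraic ending prelamination} $\Lambda$ \cite{Mit97} consists of the $\Gamma$-translates of limits of pairs $(\gamma_n^+,\gamma_n^-)$ such that $h(\gamma_n)\to\infty$ and each $\gamma_n$ has an axis through $\id$ in the Cayley graph.

\medskip\noindent{\bf The gluing locus.}
A \emph{Cannon--Thurston map} is a continuous extension $\xi:\partial_\infty\Gamma\to\partial_\infty X$ of the orbit map. If it exists, we put $\Omega=\{(a,b)\in\dd\Gamma:\xi(a)=\xi(b)\}$.

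\begin{theoremalpha}[{\cite[Theorem~B]{MW}}]\label{thm:main}
For every discrete representation $\rho:\Gamma\to\Isom(X)$ with finite kernel,
\begin{enumerate}
\item $\hE{bdd}\subset\hE{esc}\subset\hE{esc,m}\subset\hE{cont}$;
\item $\E{esc,h}\subset\Lambda$.
\end{enumerate}
When $\rho$ has a Cannon--Thurston map, in addition
\begin{enumerate}[resume]
\item $\hE{esc,m}=\hE{cont}$;
\item $\E{esc,m}=\E{cont}\subset\E{esc,h}\subset\Lambda=\Omega$;
\item every projective current supported in $\Omega$ belongs to $\hE{cont}$.
\end{enumerate}
\end{theoremalpha}

The main difficulty is to produce escaping multigeodesics from a current supported in $\Omega$. In \cite{MW} they come from a density theorem, stated in terms of the flow space $\Gc(\Gamma)=\dd\Gamma\times\Rb$ of Gromov and Mineyev \cite{Gro,Min}. One says that $\Upsilon_n$ \emph{converges strongly} to $\mu$ if $\wh\Upsilon_n\to\mu$ and the Hausdorff distance in $\Gc(\Gamma)$ between $\supp\wh\Upsilon_n\times\Rb$ and $\supp\mu\times\Rb$ tends to $0$. We reprove this theorem as well.

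\begin{theoremalpha}[{\cite[Theorem~D]{MW}}]\label{thm:strong}
Every nonzero geodesic current on $\Gamma$ is a strong limit of weighted multigeodesics.
\end{theoremalpha}

\subsection{The method}

Minsky and Wang build a global transversal for the flow, prove contraction estimates for a visual metric, and derive a closing lemma. They then refine partitions of the transversal and approximate the resulting weights by rational ones. We use none of these steps.

Instead, suppose that $\mu$ is not a limit of multigeodesics lying near its support. The Hahn--Banach theorem gives a function $f$ with $\mu(f)<0$ that is nonnegative on all of them. The subwords of a fixed length seen along $\supp\mu$ form a finite graph, whose closed walks are closed geodesics near $\supp\mu$. Erasing loops shows that $f$ has asymptotically nonnegative averages along every line of $\supp\mu$. Mass transport then gives $\mu(f)\geqslant0$, a contradiction.

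Apart from basic functional analysis, Theorem~\ref{thm:main} uses only the textbook facts listed in Appendix~\ref{app}. We quote no result of \cite{MW}, and no density or coding theorem for currents.

\subsection{Related work}

The density of weighted closed geodesics among currents is due to Bonahon \cite{Bon}. For free groups, currents can be identified with shift-invariant measures on reduced words; see Kapovich \cite{Kap}. Approximating such measures by periodic ones is classical (see Kieffer \cite{Kie}), as is the use of cycles in the graph of subwords for this purpose. In a general hyperbolic group a pair of boundary points determines many geodesic words, so this identification is not directly available. Cantrell and Tanaka \cite{CT} construct a symbolic coding of a flow in that setting. We avoid the need for one by Lemma~\ref{lem:transport}, whose key identity is a case of the mass transport principle \cite{BLPS}.

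The equality $\Lambda=\Omega$ is due to Mj \cite{Mit99}; we include a proof. The characterization of $\hE{cont}$ by supports parallels a theorem of Kapovich and Lustig for free groups acting on $\Rb$-trees \cite{KL}. Section~\ref{sec:ending} keeps the overall plan of \cite[Section~4.1]{MW}. In particular, the proof of $\hE{bdd}\subset\hE{esc}$, the count in Lemma~\ref{lem:count} and the idea of concatenating high powers come from there. We do not revisit the examples and applications in \cite{MW}.

\subsection{Structure of the paper}

Section~\ref{sec:words} proves the approximation theorem and deduces Theorem~\ref{thm:strong}. Section~\ref{sec:ending} proves Theorem~\ref{thm:main}. Appendix~\ref{app} states the standard facts \ref{F:lines}--\ref{F:dense} and fixes the constant $D$.

\section{Dynamics on quasi-geodesic words}\label{sec:words}

This section is devoted to the following statement.

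\begin{theorem}\label{thm:avoid}
Let $\mu\in\Curr(\Gamma)$ be nonzero, and let $Q\subset\dd\Gamma$ be a compact set disjoint from $\supp\mu$. Then $\mu$ is a limit of currents $\wh\Upsilon$ whose supports are disjoint from $Q$.
\end{theorem}

By a \emph{test function} we mean a continuous, compactly supported, flip-invariant real function on $\dd\Gamma$. The topology of $\Curr(\Gamma)$ is that of pointwise convergence on test functions.

\subsection{Quasi-geodesic words}

A word $w=(w_i)\in S^{\Zb}$ traces a path in $\Gamma$, given by $w(0)=\id$ and $w(i+1)=w(i)w_i$. The shift $\sigma$ satisfies $(\sigma^iw)(j)=w(i)^{-1}w(i+j)$. The \emph{$R$-window} of $w$ at $i$ is the string $w_{i-R}\cdots w_{i+R}$. For an integer $k\geqslant1$, let $\Wc_k$ be the compact shift-invariant set of words such that
\[
d_\Gamma(w(i),w(j))\geqslant\abs{i-j}/k-k\quad\text{for all }i,j~.
\]
It contains the \emph{geodesic words}, those whose path is a geodesic line.

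By \ref{F:morse}, the endpoint map $\partial w=(w(+\infty),w(-\infty))$ is continuous from $\Wc_k$ to $\dd\Gamma$. By \ref{F:lines} and \ref{F:morse}, for each compact $Q\subset\dd\Gamma$ there is $B=B(k,Q)$ such that
\begin{equation}\label{eq:near}
w\in\Wc_k,\quad g^{-1}\partial w\in Q\quad\Longrightarrow\quad d_\Gamma(g,w(\Zb))\leqslant B~.
\end{equation}
Let $\pi_w(g)$ be the least $i$ minimizing $d_\Gamma(g,w(i))$. To a test function $f$ we associate the function
\[
F(w)=\sum_{g\,:\,\pi_w(g)=0}f(g^{-1}\partial w)~,\qquad w\in\textstyle\bigcup_k\Wc_k~.
\]

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{enumerate}
\item It is continuous on each $\Wc_k$.
\item If $w\in\Wc_k$ has period $p$, then $\gamma=w(p)$ has infinite order, $\partial w=(\gamma^+,\gamma^-)$, and $\sum_{i=0}^{p-1}F(\sigma^iw)=\wh\gamma(f)$.
\item There is a constant $C$ such that, for all geodesic words $w$ and all $N\geqslant1$,
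\[
\Big|\sum_{i=-N}^{N-1}F(\sigma^iw)-\sum_{\abs g\leqslant N}f(g^{-1}\partial w)\Big|\leqslant C~.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=B(k,\supp f)$. Only elements with $\abs g\leqslant B$ contribute to $F(w)$. For these, $\pi_w(g)$ depends only on the vertices $w(i)$ with $\abs i\leqslant k(2B+k)$. This proves (1). Translating by $w(i)$ gives
\begin{equation}\label{eq:shift}
F(\sigma^iw)=\sum_{g\,:\,\pi_w(g)=i}f(g^{-1}\partial w)~.
\end{equation}

In (2) we have $w(i+p)=\gamma w(i)$, which gives the first two assertions and also $\pi_w(\gamma g)=\pi_w(g)+p$. So $\{g:0\leqslant\pi_w(g)<p\}$ is a set of representatives for $\langle\gamma\rangle\backslash\Gamma$, and the formula follows from \eqref{eq:shift}.

In (3) take $k=1$. If $f(g^{-1}\partial w)\neq0$, then $g$ is within $B$ of $w(\pi_w(g))$, so $\abs g$ and $\abs{\pi_w(g)}$ differ by at most $B$. By \eqref{eq:shift}, the two sums differ only in terms for which $g$ is within $B$ of a vertex $w(i)$ with $N-B\leqslant\abs i\leqslant N+B$. The number of such $g$ is uniformly bounded.
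\end{proof}

\subsection{Mass transport}

Let $K\subset\dd\Gamma$ be the image under $\partial$ of the set of geodesic words. It is compact and flip-invariant, and $\Gamma K=\dd\Gamma$. For $z\in\dd\Gamma$, the set
\[
V(z)=\{g\in\Gamma:g^{-1}z\in K\}
\]
consists of the vertices of all geodesic lines with endpoints $z$. For a current $\mu$, let $Z(\mu)$ be the compact shift-invariant set of geodesic words $w$ with $\partial w\in\supp\mu$.

\begin{lemma}\label{lem:transport}
Let $\mu$ be a nonzero current and $f$ a test function. If
\[
\liminf_{N\to\infty}\ \inf_{w\in Z(\mu)}\ \frac1N\sum_{i=-N}^{N-1}F(\sigma^iw)\geqslant0~,
\]
then $\mu(f)\geqslant0$.
\end{lemma}

\begin{proof}
Put $A_N\varphi(z)=\frac1N\sum_{\abs g\leqslant N}\varphi(g^{-1}z)$. Since $\mu$ is invariant and $\abs{g^{-1}}=\abs g$,
\begin{equation}\label{eq:transport}
\int\varphi\,A_N\psi\,d\mu=\int\psi\,A_N\varphi\,d\mu
\end{equation}
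for bounded measurable $\varphi,\psi$ with compact support.

Let $u_N=A_N\mathbf 1_K$. Then $Nu_N(g^{-1}z)$ is the number of points of $V(z)$ within distance $N$ of $g$. By \ref{F:lines}, the set $V(z)$ contains the vertices of a geodesic line and lies in the $D$-neighborhood of that line. Hence the $u_N$ are uniformly bounded, and for each $z$ and $g$,
\[
\liminf_N u_N(z)\geqslant1\quad\text{and}\quad u_N(g^{-1}z)-u_N(z)\to0~.
\]
The second assertion holds because the annuli $\{x:N-\abs g<\abs x\leqslant N+\abs g\}$ contain boundedly many points of $V(z)$ as $N$ varies.

As $L^1(\mu)$ is separable, a subsequence of $(u_N)$ has a weak-$*$ limit $u$ in $L^\infty(\mu)$. Fatou's lemma gives $u\geqslant1$ almost everywhere, and dominated convergence shows that $u$ is $\Gamma$-invariant almost everywhere. Thus $A_N(f/u)=(A_Nf)/u$. Along the subsequence, \eqref{eq:transport} gives
\[
\mu(f)=\lim_N\int\frac fu\,u_N\,d\mu=\lim_N\int_K\frac{A_Nf}{u}\,d\mu~.
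\]
Every point of $K\cap\supp\mu$ is $\partial w$ for some $w\in Z(\mu)$. So the hypothesis and Lemma~\ref{lem:F}(3) give $\liminf_N\inf_{K\cap\supp\mu}A_Nf\geqslant0$. Since $\mu(K)<\infty$ and $0<1/u\leqslant1$, the last limit is nonnegative.
\end{proof}

\subsection{Density of multigeodesics}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
We may assume that $Q$ is flip-invariant. Write $Z=Z(\mu)$, and let $Z_R$ be the set of words all of whose $R$-windows occur in words of $Z$. These sets are compact and shift-invariant, and they decrease to $Z$. By \ref{F:local} there is $k$ such that $Z_R\subset\Wc_k$ for all large $R$.

\medskip\noindent{\bf Step 1. For large $R$, the set $\partial Z_R$ is disjoint from $\Gamma Q$.}
Let $Q'=\bigcup_{\abs g\leqslant B}gQ$, where $B=B(k,Q)$. If $w\in Z_R$ and $\partial w\in\Gamma Q$, then by \eqref{eq:near} some shift of $w$ lies in $Z_R\cap\partial^{-1}(Q')$. These compact sets decrease to $Z\cap\partial^{-1}(Q')=\emptyset$, so they are empty for large $R$.

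\medskip\noindent{\bf Step 2. Loop erasure.}
Suppose that the theorem fails. Then $\mu$ lies outside the closed convex cone generated by the currents $\wh\gamma$ with $\supp\wh\gamma\cap Q=\emptyset$. By the Hahn--Banach theorem, there is a test function $f$ with $\mu(f)<0$ and $\wh\gamma(f)\geqslant0$ for all such $\gamma$.

Fix $\epsilon>0$. Take $R$ so large that Step~1 applies, and that $F$ differs by at most $\epsilon$ on any two words of $\Wc_k$ with the same $R$-window at $0$. Form a finite directed graph whose vertices are the $R$-windows occurring in $Z$. Draw an edge from $x$ to $y$ when the last $2R$ letters of $x$ are the first $2R$ letters of $y$. Reading off windows identifies the words of $Z_R$ with the bi-infinite walks in this graph. Give the vertex $x$ the weight
\[
m(x)=\max\{F(w):w\in Z_R\text{ has $R$-window $x$ at }0\}~.
\]

A closed walk of length $p$ defines a word $w\in Z_R$ of period $p$. By Step~1, the element $\gamma=w(p)$ satisfies $\supp\wh\gamma\cap Q=\emptyset$. By Lemma~\ref{lem:F}(2), the weights of the $p$ vertices of the walk sum to at least $\wh\gamma(f)\geqslant0$.

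Erasing a closed subwalk from a finite walk therefore never increases its total weight. We can erase until no vertex is repeated, so every finite walk has weight at least $-\sum_x\abs{m(x)}$. Applied to the windows of a word $w\in Z$, this gives
\[
\sum_{i=-N}^{N-1}F(\sigma^iw)\geqslant-2N\epsilon-\sum_x\abs{m(x)}\quad\text{for all }N~.
\]
As $\epsilon$ was arbitrary, Lemma~\ref{lem:transport} yields $\mu(f)\geqslant0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We need only that $\Gc(\Gamma)$ has a metric inducing the product topology, and a cocompact isometric $\Gamma$-action covering the action on $\dd\Gamma$. Let $E$ be a compact set with $\Gamma E=\Gc(\Gamma)$, and put $\Sigma=\supp\mu\times\Rb$. Let $Q_n$ be the projection to $\dd\Gamma$ of the set of points of $E$ at distance at least $1/n$ from $\Sigma$.

By Theorem~\ref{thm:avoid}, we can choose $\wh\Upsilon_n\to\mu$ with $\supp\wh\Upsilon_n\cap Q_n=\emptyset$. By invariance, $\Sigma_n=\supp\wh\Upsilon_n\times\Rb$ lies in the $1/n$-neighborhood of $\Sigma$.

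Conversely, cover $\Sigma\cap E$ by finitely many open $\epsilon$-balls centered on $\Sigma$. Each projects to an open set of positive $\mu$-measure, and so meets $\Sigma_n$ for all large $n$. Then $\Sigma$ lies in the $2\epsilon$-neighborhood of $\Sigma_n$. (To obtain the formulation of \cite{MW} with oriented axes, split the weight of each $\gamma$ equally between $\gamma$ and $\gamma^{-1}$.)
\end{proof}

\section{Ending currents}\label{sec:ending}

We first compare $\ell_\rho(\gamma)$ with $r(\gamma)$ and with $\wh\gamma$. We then replace multigeodesics by single geodesics, and finally prove Theorem~\ref{thm:main}.

\subsection{Length estimates}

Let $M=\max_{s\in S}d(o,so)$.

\begin{lemma}\label{lem:far}
If $m$ is a positive integer and $r(\gamma)\geqslant mM$, then $\ell_\rho(\gamma)\leqslant D\norm\gamma/m$.
\end{lemma}

\begin{proof}
Parabolic elements have $\ell_\rho=0$, so assume that $\rho(\gamma)$ has an axis $A$. Every point of $\Gamma o$ is at distance at least $mM$ from $A$. Choose $\id=g_0,\dots,g_q=\gamma^n$ with $d_\Gamma(g_{i-1},g_i)\leqslant m$ and $q=\lceil\abs{\gamma^n}/m\rceil$. By \ref{F:proj}, nearest points on $A$ to $g_{i-1}o$ and $g_io$ are within $D$ of each other. Also $d(\gamma^no,A)\leqslant d(o,A)+D$, since $\gamma^{-n}A$ is another axis. Hence $d(o,\gamma^no)\leqslant(q+1)D+2d(o,A)$. Divide by $n$ and let $n\to\infty$.
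\end{proof}

Suppose for the moment that a Cannon--Thurston map $\xi$ exists. For $(a,b)\in\dd\Gamma$, let $H(a,b)$ be the least distance from $o$ to a geodesic line joining $\xi(a)$ and $\xi(b)$, with $H=+\infty$ on $\Omega$. Put $Q_R=\{H\leqslant R\}$. By \ref{F:lines} and the continuity of $\xi$,
\begin{equation}\label{eq:exhaust}
\text{each $Q_R$ is compact, and every compact set disjoint from $\Omega$ lies in some $Q_R$.}
\end{equation}
Since $\xi(\gamma^\pm)=\lim_n\gamma^{\pm n}o$, fact \ref{F:isom} gives
\begin{equation}\label{eq:height}
h(\gamma)=H(\gamma^+,\gamma^-)\quad\text{and}\quad r(\gamma)=\inf\{H(z):z\in\supp\wh\gamma\}~.
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that $\rho$ has a Cannon--Thurston map. For each $R$ there is $C_R$ such that $\wh\gamma(Q_R)\leqslant C_R\,\ell_\rho(\gamma)$ for all $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:height}, $\wh\gamma(Q_R)$ is the number of cosets $\langle\gamma\rangle g$ with $h(g^{-1}\gamma g)\leqslant R$. There are none if $\rho(\gamma)$ is parabolic. Otherwise, fix an axis $A$ of $\rho(\gamma)$ and representatives $g_1,\dots,g_m$ of these cosets. The $mn$ elements $\gamma^ig_j$ with $0\leqslant i<n$ are distinct, and each sends $o$ to within $R+D$ of $A$. They move $o$ by at most some $T_n$, where $T_n/n\to\ell_\rho(\gamma)$.

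The nearest points on $A$ to these orbit points lie in a segment of length $2(T_n+R+D)$. A subsegment of length at most $1$ accounts for at most
\[
c=\#\{g\in\Gamma:d(o,go)\leqslant2(R+D)+1\}<\infty
\]
of the elements. So $mn\leqslant c\,(2(T_n+R+D)+1)$, and letting $n\to\infty$ gives $m\leqslant2c\,\ell_\rho(\gamma)$.
\end{proof}

We now drop the assumption that $\xi$ exists. Fix a test function $f_0\geqslant\mathbf 1_K$. Every nonzero current has $\mu(f_0)>0$, so a sequence converges projectively exactly when it converges after normalization by $f_0$.

\begin{lemma}\label{lem:norm}
There is $C$ such that $\norm\gamma\leqslant\wh\gamma(f_0)\leqslant C\norm\gamma$ for all $\gamma$.
\end{lemma}

\begin{proof}
For the upper bound, apply Lemma~\ref{lem:count} and \eqref{eq:exhaust} to the action on the Cayley graph, where $\xi$ is the identity and $\Omega=\emptyset$. For the lower bound, $m=\wh\gamma(K)$ is the number of $\langle\gamma\rangle$-orbits in $V(\gamma^+,\gamma^-)$. Among $m+1$ consecutive vertices of an axis, two have the form $g$ and $\gamma^jg$ with $j\neq0$. Hence $\norm\gamma\leqslant\norm{\gamma^j}\leqslant d_\Gamma(g,\gamma^jg)\leqslant m$.
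\end{proof}

\subsection{Concatenation}

Let $\Kc$ be the closure in $\Curr(\Gamma)\times\Rb$ of the set
\[
\{(c\,\wh\gamma,t):\ \gamma\text{ of infinite order},\ c>0,\ t\geqslant c\,\ell_\rho(\gamma)\}~.
\]
If $c_n\wh\gamma_n\to\mu\neq0$, then $c_n\norm{\gamma_n}$ stays bounded away from $0$ and $\infty$ by Lemma~\ref{lem:norm}. Therefore, for $\mu\neq0$,
\begin{equation}\label{eq:cont}
[\mu]\in\hE{cont}\quad\Longleftrightarrow\quad(\mu,0)\in\Kc~.
\end{equation}

\begin{lemma}\label{lem:cone}
The set $\Kc$ is closed under addition. In particular, it contains $(\wh\Upsilon,\ell_\rho(\Upsilon))$ for every weighted multigeodesic $\Upsilon$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ have infinite order and let $a,b>0$. By continuity of addition, it suffices to find elements $\gamma_n$ with
\[
\wh\gamma_n/n\to a\wh\alpha+b\wh\beta\quad\text{and}\quad\limsup_n\ell_\rho(\gamma_n)/n\leqslant a\,\ell_\rho(\alpha)+b\,\ell_\rho(\beta)~.
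\]
Inverting $\beta$ changes neither $\wh\beta$ nor $\ell_\rho(\beta)$. After doing so if necessary, we have $\alpha^-\neq\beta^+$ and $\beta^-\neq\alpha^+$. Put $a_n=\lfloor an\rfloor$, $b_n=\lfloor bn\rfloor$ and $\gamma_n=\alpha^{a_n}\beta^{b_n}$. The length bound follows from $\ell_\rho(\gamma_n)\leqslant d(o,\alpha^{a_n}o)+d(o,\beta^{b_n}o)$.

Let $u,v$ be finite words representing $\alpha,\beta$, and let $w^n$ be the bi-infinite repetition of $u^{a_n}v^{b_n}$. The words $\cdots uuvv\cdots$ and $\cdots vvuu\cdots$ are quasi-geodesic by \ref{F:isom} and \ref{F:local}. For fixed $R$ and large $n$, every $R$-window of $w^n$ occurs in one of them. By \ref{F:local}, a single $\Wc_k$ contains $w^n$ for all large $n$, together with the repetitions $u^\infty$ and $v^\infty$. In particular $\gamma_n$ has infinite order for large $n$.

Fix a test function $f$ and $\epsilon>0$. Choose $R$ so that the $R$-window at $0$ determines $F$ on $\Wc_k$ up to $\epsilon$. At all but $O(R)$ positions in a period, the $R$-window of $w^n$ is the corresponding window of $u^\infty$ or $v^\infty$. Lemma~\ref{lem:F}(2), applied to these three periodic words, gives
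\[
\wh\gamma_n(f)=a_n\wh\alpha(f)+b_n\wh\beta(f)+O(\epsilon n+R)~,
\]
with implied constant independent of $n$, $\epsilon$ and $R$. Divide by $n$, then let $n\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:avoid} with $Q=\emptyset$ and Lemma~\ref{lem:cone} together recover Bonahon's theorem that the currents $c\,\wh\gamma$ are dense.
\end{remark}

\subsection{Relations among the currents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Part (1).}
If $\ell_\rho(\gamma)\leqslant L$ and $r(\gamma)<R$, then by \ref{F:isom} some conjugate of $\gamma$ moves $o$ by at most $2R+L+D$. Only finitely many elements do so, and hence $\norm\gamma$ is bounded in terms of $L$ and $R$. This proves $\hE{bdd}\subset\hE{esc}$. The inclusion $\hE{esc}\subset\hE{esc,m}$ holds by definition.

Now let $[\mu]\in\hE{esc,m}$, and rescale a defining sequence so that $\wh\Upsilon_n\to\mu$. By Lemma~\ref{lem:norm}, $\norm{\Upsilon_n}$ is bounded, so $\ell_\rho(\Upsilon_n)\to0$ by Lemma~\ref{lem:far}. Lemma~\ref{lem:cone} gives $(\mu,0)\in\Kc$, and $[\mu]\in\hE{cont}$ by \eqref{eq:cont}.

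\medskip\noindent{\bf Part (2).}
We claim that
\begin{equation}\label{eq:Lambda}
\Lambda=\big\{\lim_n(\gamma_n^+,\gamma_n^-)\in\dd\Gamma:h(\gamma_n)\to\infty\big\}~.
\end{equation}
Conjugation by $g$ changes $h$ by at most $d(o,go)$. So the right side is $\Gamma$-invariant and contains $\Lambda$. Conversely, let $z=\lim_n(\gamma_n^+,\gamma_n^-)$ with $h(\gamma_n)\to\infty$. By \ref{F:lines}, axes of the $\gamma_n$ in the Cayley graph all meet a fixed ball. Along a subsequence they pass through one vertex $g$, and the elements $g^{-1}\gamma_ng$ show that $g^{-1}z\in\Lambda$. This proves \eqref{eq:Lambda}, and (2) follows because $h\geqslant r$.

\medskip\noindent{\bf Parts (3) and (5).}
From now on $\xi$ exists. For $\mu\neq0$ we show that
\[
[\mu]\in\hE{cont}\ \Longrightarrow\ \supp\mu\subset\Omega\ \Longrightarrow\ [\mu]\in\hE{esc,m}~.
\]
By (1), the three conditions are then equivalent.

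If $[\mu]\in\hE{cont}$, then \eqref{eq:cont} gives $c_n\wh\gamma_n\to\mu$ with $c_n\ell_\rho(\gamma_n)\to0$. By \eqref{eq:exhaust} and Lemma~\ref{lem:count}, $\mu(f)=\lim_nc_n\wh\gamma_n(f)=0$ for every test function $f$ supported off the closed set $\Omega$. So $\supp\mu\subset\Omega$.

If $\supp\mu\subset\Omega$, then each compact set $Q_n$ is disjoint from $\supp\mu$. Theorem~\ref{thm:avoid} gives $\wh\Upsilon_n\to\mu$ with $\supp\wh\Upsilon_n\cap Q_n=\emptyset$, and $r(\Upsilon_n)\geqslant n$ by \eqref{eq:height}.

\medskip\noindent{\bf Part (4).}
The equality $\E{esc,m}=\E{cont}$ follows from (3). Suppose that $\wh\Upsilon_n\to\mu$ with $r(\Upsilon_n)\to\infty$, and let $z\in\supp\mu$. Each neighborhood of $z$ meets $\supp\wh\Upsilon_n$ for all large $n$. So $z=\lim_n(\gamma_n^+,\gamma_n^-)$, where $\gamma_n$ is conjugate to a component of $\Upsilon_n$ or to its inverse. Since $r(\gamma_n)\geqslant r(\Upsilon_n)$, we get $z\in\E{esc,h}$. The next inclusion is (2).

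Finally, by \ref{F:dense}, every $z\in\dd\Gamma$ is a limit of pairs $(\gamma_n^+,\gamma_n^-)$. For any such sequence, \eqref{eq:exhaust} and \eqref{eq:height} show that $h(\gamma_n)\to\infty$ if and only if $z\in\Omega$. Thus $\Lambda=\Omega$ by \eqref{eq:Lambda}.
\end{proof}

\appendix

\section{Standard facts on hyperbolic spaces}\label{app}

The first three facts hold in any proper geodesic hyperbolic space $X$, with a constant $D$ depending only on the hyperbolicity constant. We take one $D$ that works for both $X$ and the Cayley graph of $\Gamma$. The last three concern $\Gamma$.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:lines} Two distinct boundary points are joined by a geodesic line, and any two such lines are at Hausdorff distance at most $D$. The pairs joined by some line meeting the closed $R$-ball about $o$ form a compact subset of $\dd X$. Every compact subset of $\dd X$ lies in one of these sets. See \cite[Section~III.H.3]{BH}.

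\item\label{F:proj} Let $A$ be a geodesic line and suppose that $d(x,y)\leqslant d(x,A)$. Then any nearest points on $A$ to $x$ and to $y$ are at distance at most $D$. See \cite[Chapter~10]{CDP}.

\item\label{F:isom} An isometry $g$ with unbounded orbits is parabolic or loxodromic. In the first case its stable length $\ell(g)$ is $0$, and $g^{\pm n}o$ both converge to its unique fixed point at infinity. In the second case $n\mapsto g^no$ is a quasi-geodesic joining its two fixed points, and $d(x,gx)\leqslant\ell(g)+D$ for every $x$ on an axis. Elements of $\Gamma$ of infinite order are loxodromic on the Cayley graph. See \cite[Chapters~9 and~10]{CDP}.

\item\label{F:morse} The path of a word $w\in\Wc_k$ has two distinct endpoints, which depend continuously on $w\in\Wc_k$. Its Hausdorff distance from any geodesic line with these endpoints is bounded independently of $w\in\Wc_k$. See \cite[Chapter~3]{CDP}.

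\item\label{F:local} For each $k$ there are $R$ and $k'$ such that a word lies in $\Wc_{k'}$ whenever all its $R$-windows occur in words of $\Wc_k$ \cite[Chapter~3]{CDP}. Two quasi-geodesic rays from $\id$ with distinct endpoints together form a quasi-geodesic line, since Gromov products between their points are bounded.

\item\label{F:dense} The pairs $(\gamma^+,\gamma^-)$ are dense in $\dd\Gamma$. This is trivial if $\Gamma$ is virtually cyclic; otherwise see \cite[Section~8.2]{Gro}.
\end{enumerate}

\begin{thebibliography}{BLPS99}

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BLPS99]{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem[Bon91]{Bon} F.~Bonahon, \emph{Geodesic currents on negatively curved groups}, in Arboreal group theory, MSRI Publ. 19, Springer, 1991, 143--168.

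\bibitem[CDP90]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[CT22]{CT} S.~Cantrell and R.~Tanaka, \emph{Invariant measures of the topological flow and measures at infinity on hyperbolic groups}, arXiv:2206.02282.

\bibitem[Gro87]{Gro} M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem[Kap06]{Kap} I.~Kapovich, \emph{Currents on free groups}, Contemp. Math. 394 (2006), 149--176.

\bibitem[Kie74]{Kie} J.~C. Kieffer, \emph{On the approximation of stationary measures by periodic and ergodic measures}, Ann. Probab. 2 (1974), 530--534.

\bibitem[KL10]{KL} I.~Kapovich and M.~Lustig, \emph{Intersection form, laminations and currents on free groups}, Geom. Funct. Anal. 19 (2010), 1426--1467.

\bibitem[Min05]{Min} I.~Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. 9 (2005), 403--482.

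\bibitem[Mit97]{Mit97} M.~Mitra, \emph{Ending laminations for hyperbolic group extensions}, Geom. Funct. Anal. 7 (1997), 379--402.

\bibitem[Mit99]{Mit99} M.~Mitra, \emph{On a theorem of Scott and Swarup}, Proc. Amer. Math. Soc. 127 (1999), 1625--1631.

\bibitem[MW26]{MW} Y.~N. Minsky and T.~Wang, \emph{Ending currents of hyperbolic group actions}, arXiv:2610.18887.

\end{thebibliography}

\end{document}
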